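\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand\wt{\widetilde}
\newcommand\Hy{\mathbb{H}^2}
\newcommand\lk{\operatorname{lk}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{T:thick}{Theorem \ref{T:thick}}
\newtheorem*{T:virtual}{Theorem \ref{T:virtual}}
\newtheorem*{T:count}{Theorem \ref{T:count}}
\newtheorem*{C:almost}{Corollary \ref{C:almost}}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Tait's conjectures for almost all virtual links}
\author{Claude}
\date{Autonomous unpublished manuscript}

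\begin{abstract}
We prove versions of Tait's three conjectures for a class of virtual links which need not be alternating and which contains almost every virtual link. Any two minimal diagrams of such a link are related by flypes and third Reidemeister moves. This solves the asymptotic enumeration problem for virtual links: the number of nonsplit oriented virtual links with crossing number $n$ is asymptotic to $e^{-11/8}\,2^n(2n)!/n!$, and asymptotically one in $2n$ of them is a knot. The proof uses linking numbers and Milnor's triple invariant, in the universal cover of the projection surface, to recover the order of the crossings along each strand.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Tait's conjectures were made for the purpose of tabulating knots \cite{tait}. They say which alternating diagrams are minimal, that these have a well-defined writhe, and that flypes account for all duplications among them. They were proved by Kauffman, Murasugi, Thistlethwaite, and Menasco--Thistlethwaite \cite{kauff87,mur87,mur87ii,this87,mt93}; see \cite{flyping} for a geometric proof of the third. Sundberg--Thistlethwaite then used them to find the growth rate of the number of prime alternating links \cite{st98}. For classical links in general, even the exponential growth rate is unknown.

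The virtual theory has followed the same course. Zinn-Justin--Zuber proposed a flyping conjecture in order to count alternating virtual links \cite{zjz}. Boden--Karimi and Boden--Karimi--Sikora proved the first two Tait conjectures in thickened surfaces \cite{bk22,bks23}, and Kindred proved the third \cite{vflyping}. These results classify the locally prime alternating virtual links. Alternating links, however, are an exponentially small fraction of all virtual links (Corollary \ref{C:alt}).

This paper classifies the minimal diagrams of almost all virtual links. The hypothesis that replaces alternation concerns the lifts of the strands to the universal cover of the projection surface. We call a diagram satisfying it {\it orderly}.\footnote{See Definition \ref{D:orderly}. Proposition \ref{P:sparse} gives a sufficient condition that can be checked by looking at the short cycles of the diagram.} Wherever two lifted strands cross just once, the choice of over-strand is unrestricted.

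\begin{T:thick}
Let $D\subset\Sigma$ be an orderly diagram of a link $L\subset\Sigma\times I$. Then $D$ minimizes crossings, and every other minimal diagram of $L$ is related to $D$ by flypes and third Reidemeister moves on $\Sigma$.
\end{T:thick}

In \textsection\ref{S:Virtual} we pass to virtual links, which are oriented throughout.

\begin{T:virtual}
If a virtual link $K$ has an orderly diagram with $n$ crossings, then $K$ is nonsplit and has crossing number $n$. All $n$-crossing diagrams of $K$ have the same writhe, and they are related by flypes, third Reidemeister moves, and non-classical Reidemeister moves.
\end{T:virtual}

We then show that a random diagram with no evident simplification is orderly, and we determine how many duplicates it has. This gives the count.

\begin{T:count}
Let $l_n$ and $k_n$ be the numbers of nonsplit virtual links and of virtual knots with crossing number $n$. Then
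\[
l_n\sim e^{-11/8}\,\frac{2^n(2n)!}{n!}\qquad\text{and}\qquad k_n\sim e^{-11/8}\,\frac{2^n(2n-1)!}{n!}.
\]
\end{T:count}

\begin{C:almost}
Choose a nonsplit virtual link, or a virtual knot, uniformly among those with crossing number $n$. With probability tending to $1$, it has an orderly diagram and exactly $2^T$ minimal diagrams for some integer $T\ge0$. The distribution of $T$ tends to the Poisson distribution with mean $1/8$.
\end{C:almost}

In particular, third Reidemeister moves cannot be dropped from Theorem \ref{T:virtual}: they are needed for a proportion $1-e^{-1/8}$ of all virtual links.

The closest earlier results outside the alternating setting concern {\it flat} diagrams, which carry no crossing information. Minimal curves on a surface are essentially unique up to third Reidemeister moves \cite{hs94,gs97}, and so are minimal flat virtual knots \cite{cahn,freund}. Parity and web invariants certify minimality for other large families of diagrams \cite{man10,km14}. The flat theorems do not classify the links lying over a given curve, since their moves may be blocked by the crossing information, and since a clasp is removable in a flat diagram but not in a link diagram. Each of these phenomena occurs in a positive proportion of virtual links. Our tools for handling them are old. Sorting crossings by homotopy class goes back to Fiedler \cite{fiedler}, and the triple invariant is Milnor's \cite{milnor}. Lemma \ref{L:face} is modeled on the monotone flipping of lozenge tilings \cite{thurston}, and the count uses the method of moments as for random regular graphs \cite{bollobas}.

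Two limits should be stated. Our theorems complement Kindred's and do not contain it. They also say nothing new about classical links, since orderly diagrams lie on surfaces of genus at least two.

Section \ref{S:Back} sets up the invariants, \textsection\ref{S:Main} proves Theorem \ref{T:thick}, and \textsection\ref{S:Virtual} contains the applications to virtual links.

\section{Links and lines in thickened surfaces}\label{S:Back}

\begin{convention}
Links are oriented, and $\Sigma$ is a closed, connected, oriented surface. In \textsection\textsection\ref{S:Back}--\ref{S:Main}, it has genus at least two, and we fix an identification $\Sigma=\Hy/\pi$, where $\pi=\pi_1(\Sigma)$. The preimage in $\Hy$ of a diagram $D\subset\Sigma$ is $\wt D$. The diagram $D$ is {\bf cellular} if all of its faces are disks; in that case $\wt D$ is connected. We abbreviate the Reidemeister moves as R1, R2, R3.
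\end{convention}

\subsection{Lines}

A {\bf line} of $L\subset\Sigma\times I$ is a component of the preimage of $L$ in $\Hy\times I$. We use the same word for its projection, a strand of $\wt D$. An isotopy of $L$ lifts to $\Hy\times I$ and so identifies the lines of two diagrams of $L$, equivariantly. A line over an essential component of $L$ is a quasigeodesic, and its two endpoints at infinity do not change under isotopy.

Call $L$ {\bf separated} if all of its components are essential and no two distinct lines share an endpoint. Then, in any diagram, two distinct lines cross only finitely often. Moreover, $\pi$ acts freely on unordered pairs of distinct lines: if $g$ preserves a pair, then $g^2$ fixes four points at infinity. Two lines {\bf meet} in a diagram if they cross at least once, and otherwise they are {\bf disjoint}.

\subsection{Two invariants}

Let $L$ be separated. For distinct lines $a,b$, let $\lk(a,b)$ be the sum of the signs of the crossings at which $a$ passes over $b$.

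Let $H$ be the integer Heisenberg group. It is generated by $u$ and $v$, with $vu=uvz$, where $z$ is central and has infinite order. Given distinct lines $a,b,c$, label the arcs of the subdiagram $a\cup b\cup c$ by elements of $H$ as follows.
\begin{itemize}
\item All arcs of $a$ are labeled $1$.
\item The label on $b$ is $u$ until $b$ first meets $c$, and the label on $c$ is $v$ until $c$ first meets $b$.
\item Passing beneath an arc labeled $y$, at a crossing of sign $\varepsilon$, changes a label $x$ to $y^{-\varepsilon}xy^{\varepsilon}$.
\end{itemize}
The labels on $b$ lie in $u\langle z\rangle$ and those on $c$ in $v\langle z\rangle$. Thus self-crossings change no labels, and the rules determine a unique labeling. Define
\[
\Lambda(a;b,c)=\prod y^{\varepsilon}\in H,
\]
where the product is taken, in order along $a$, over the crossings at which $a$ passes beneath $b$ or $c$. Here $y$ is the label of the over-arc and $\varepsilon$ is the sign.

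\begin{lemma}\label{L:inv}
Both $\lk(a,b)$ and $\Lambda(a;b,c)$ are invariant under isotopy of $L$.
\end{lemma}

\begin{proof}
A Reidemeister move on $\Sigma$ lifts to a $\pi$-orbit of moves in disjoint disks. As $L$ is separated, only finitely many of these involve two or more of $a,b,c$. The others affect neither the labels nor the two quantities. For the finitely many that remain, this is the usual invariance of linking numbers, and of the longitude of a Wirtinger coloring.
\end{proof}

\subsection{Coherent and orderly diagrams}

\begin{definition}\label{D:orderly}
A diagram $D\subset\Sigma$ of a separated link is {\bf coherent} if no line crosses itself and, for each pair of lines, all crossings between them have the same sign. A coherent, cellular diagram is {\bf orderly} if also:
\begin{enumerate}[label=(O\arabic*)]
\item along each line, the crossings with any one other line are consecutive;
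\item no four lines meet pairwise, and if three lines meet pairwise, then any two of them cross exactly once.
\end{enumerate}
\end{definition}

\begin{example}
Take a filling system of distinct primitive closed geodesics with no triple points, no four of whose lifts meet pairwise. Every choice of crossing information gives an orderly diagram. It remains orderly when a crossing that belongs to no triple of pairwise meeting lifts is replaced by an odd twist region.
\end{example}

In a coherent diagram, each line $b$ is properly embedded and so has two sides. Another line $a$ crosses $b$ alternately in the two directions, always with the same sign. Hence {\it the crossings of $a$ with $b$ are alternately overcrossings and undercrossings of $a$}.

A {\it destabilization} of $(\Sigma,L)$ cuts $\Sigma\times I$ along a vertical annulus that misses $L$, after an isotopy, and caps off the result. We require the annulus to lie over an essential circle or to separate components of $L$.

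\begin{prop}\label{P:nonstab}
If $L$ has a coherent, cellular diagram $D\subset\Sigma$, then $(\Sigma,L)$ admits no destabilization.
\end{prop}

\begin{proof}
No component of $L$ is null-homotopic, so an annulus over an inessential circle cannot separate components. Suppose that some diagram $D'$ of $L$ misses an essential circle $\gamma$, and let $\wt\gamma\subset\Hy$ be a lift. The endpoints of the lines are dense in the circle at infinity, so there are lines of $D'$ on both sides of $\wt\gamma$. If $a$ and $b$ lie on opposite sides, then $\lk(a,b)=\lk(b,a)=0$. By coherence, $a$ and $b$ are disjoint in $D$ as well. Thus $\wt D$ is disconnected, a contradiction.
\end{proof}

\subsection{Flypes}

A {\bf flype} takes place in a disk in $\Sigma$ that contains a 2-string tangle and one adjacent crossing. It turns the tangle over and transfers the crossing to the other side. We will use the tangle form of the classical flyping theorem.

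\begin{fact}[\cite{mt93,st98}]\label{F:tangle}
Let $T,T'$ be connected alternating diagrams of 2-string tangles. Suppose that in each of them, every disk whose boundary meets the diagram in two generic points contains no crossings. If the tangles are isotopic rel boundary, then $T$ and $T'$ are related by flypes and planar isotopy rel boundary.
\end{fact}

\section{The flyping theorem for orderly diagrams}\label{S:Main}

We start with crossing number and writhe.

\begin{prop}\label{P:tait12}
Let $D\subset\Sigma$ be a coherent diagram of $L$ with $n$ crossings, and let $D'\subset\Sigma$ be any diagram of $L$. Then $D'$ has at least $n$ crossings. If it has exactly $n$, then $D'$ is coherent, and for all distinct lines $a,b$, the crossings at which $a$ passes over $b$ have the same number and sign in $D'$ as in $D$. In particular, $D$ and $D'$ then have the same writhe.
\end{prop}

\begin{proof}
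Let $n'(a,b)$ count the crossings of $\wt{D'}$ at which $a$ passes over $b$, and let $s'$ count the crossings of $D'$ that lift to self-crossings of lines. Sum over the $\pi$-orbits of ordered pairs of distinct lines. Since the action on these pairs is free, the number of crossings of $D'$ is
\[
s'+\sum n'(a,b)\ \ge\ \sum|\lk(a,b)|\ =\ n.
\]
Equality forces $s'=0$ and $n'(a,b)=|\lk(a,b)|$ for every pair. In that case each crossing counted by $n'(a,b)$ has the sign of $\lk(a,b)$.
\end{proof}

For the rest of this section, $D$ is an orderly diagram of $L$, and $D'\subset\Sigma$ is a diagram of $L$ with the same number of crossings. By Proposition \ref{P:tait12}, the same pairs of lines meet in both diagrams. It remains to compare the order of the crossings along each line.

\begin{lemma}\label{L:disjoint}
Suppose that a line $a$ meets two disjoint lines $b$ and $c$, and that in $D$ it meets $b$ first. Then in $D'$, all crossings of $a$ with $b$ precede all crossings of $a$ with $c$.
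\end{lemma}

\begin{proof}
In either diagram, $b$ and $c$ cut $\Hy$ into three regions: $U$ behind $b$, $V$ between the two lines, and $W$ behind $c$. The regions in which $a$ starts and ends are determined by endpoints at infinity, so they are the same in $D$ and $D'$.

Record the crossings along $a$ as a word in the letters $b$ and $c$. By (O1), the word in $D$ is $b^pc^q$ with $p,q\ge1$. Thus $a$ starts in $U$ or $V$, according as $p$ is odd or even. It ends in $W$ or $V$, according as $q$ is odd or even. The word in $D'$ therefore consists of an initial $b$ if $p$ is odd, then blocks $bb$ and $cc$ in some order, and then a final $c$ if $q$ is odd. Each block contains exactly one undercrossing of $a$.

Now consider $\Lambda(a;b,c)$. Since $b$ and $c$ are disjoint, their labels are constantly $u$ and $v$. In each diagram, $\Lambda$ is thus a product of $r$ letters $u^\varepsilon$ and $s$ letters $v^\delta$, where $r,s,\varepsilon,\delta$ are the same for $D$ and $D'$. This product equals
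\[
u^{\varepsilon r}v^{\delta s}z^{\varepsilon\delta j},
\]
where $j$ is the number of pairs in which a letter $v^\delta$ precedes a letter $u^\varepsilon$. In $D$ we have $j=0$. By Lemma \ref{L:inv}, $j=0$ in $D'$ too, so no block $cc$ precedes a block $bb$.
\end{proof}

A {\bf triple} is a set of three lines that meet pairwise. By (O2), any two of them cross once, so they bound a unique triangle. A triple is {\bf cyclic} if each of its lines passes over one of the others and under the other.

Let $\{a,b,c\}$ be a triple. The crossing $a\cap b$ precedes $a\cap c$ along $a$ if and only if it lies on the side of $c$ where $a$ starts. So the order along $a$ differs between $D$ and $D'$ exactly when $a\cap b$ has changed sides of $c$, and the same holds for the order along $b$. Hence the order differs on all three lines or on none. In the first case we call the triple {\bf reversed}.

\begin{lemma}\label{L:cyclic}
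A cyclic triple is not reversed.
\end{lemma}

\begin{proof}
Say that $a$ passes beneath $b$ with sign $\varepsilon$, that $b$ passes beneath $c$ with sign $\delta$, and that $c$ passes beneath $a$. Then $\Lambda(a;b,c)$ equals $u^\varepsilon$ if $b$ meets $a$ before $c$, and it equals $(v^{-\delta}uv^{\delta})^\varepsilon$ otherwise. These elements differ, so the order along $b$ is the same in $D$ and $D'$.
\end{proof}

\begin{lemma}\label{L:face}
If some triple is reversed, then some reversed triple bounds a face of $\wt D$ that is disjoint from its translates.
\end{lemma}

\begin{proof}
Choose a reversed triple $\{a,b,c\}$ whose triangle $\Delta$ in $\wt D$ contains as few faces as possible. Suppose that a fourth line $d$ crosses a side of $\Delta$, say the side on $a$. Name $b$ and $c$ so that, in $D$, the line $a$ meets $b,d,c$ in this order.

If $d$ is disjoint from both $b$ and $c$, then Lemma \ref{L:disjoint} gives the same order in $D'$. This is impossible, as $\{a,b,c\}$ is reversed. By (O2), then, $d$ meets exactly one of $b$ and $c$. The two cases are symmetric, so say that it meets $b$. In $D'$, the line $a$ meets $d$ before $c$, by Lemma \ref{L:disjoint}, and it meets $c$ before $b$. So $\{a,b,d\}$ is reversed. But $d$ crosses $a$ only once and misses $c$, so it leaves $\Delta$ through the side on $b$. The triangle of $\{a,b,d\}$ is therefore properly contained in $\Delta$, contrary to our choice. Since all lines are unbounded, it follows that $\Delta$ is a face.

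Suppose that a translate $g\Delta$, with $g\ne1$, shares a vertex with $\Delta$, say $a\cap b$. It is the triangle of another reversed triple $\{a,b,c'\}$. By (O2), $c$ and $c'$ are disjoint. In $D$, the crossings of $a$ with $c$ and $c'$ are the two neighbors of $a\cap b$ along $a$. In $D'$, each has moved to the other side of $a\cap b$, so their order has changed. This contradicts Lemma \ref{L:disjoint}.
\end{proof}

\begin{theorem}\label{T:thick}
Let $D\subset\Sigma$ be an orderly diagram of a link $L\subset\Sigma\times I$. Then $D$ minimizes crossings, and every other minimal diagram $D'$ of $L$ is related to $D$ by flypes and third Reidemeister moves on $\Sigma$.
\end{theorem}

\begin{proof}
Minimality is Proposition \ref{P:tait12}. Call the set of crossings between two meeting lines a {\it site}. If a site of $a$ and $b$ has more than one crossing, then by (O2) every other line that meets $a$ is disjoint from $b$. So Lemma \ref{L:disjoint} shows that $D'$ satisfies (O1). Each diagram therefore orders the sites along each line. By the same lemma, the two orders disagree only on pairs of sites that belong to a reversed triple. Both orders on a line are invariant under its stabilizer, which has finitely many orbits of sites. Hence there are only finitely many $\pi$-orbits of reversed triples.

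If there are any, take the face given by Lemma \ref{L:face}. It projects to an embedded triangle in $\Sigma$, which admits an R3 move by Lemma \ref{L:cyclic}. After this move $D$ is still orderly, and there is one fewer orbit of reversed triples. Repeating, we may assume that the sites occur in the same order along every line of $D$ and $D'$.

Consider the site of $a$ and $b$ in either diagram. Take the segments of $a$ and $b$ from their first to their last crossing in the site, and fill in the bounded complementary regions. By (O1), no other line meets these segments. As lines are unbounded, no other line enters the filled regions. A regular neighborhood of the result is a disk containing a 2-string tangle diagram, which we call $T(a,b)$ in $D$ and $T'(a,b)$ in $D'$. The disks of different sites can be chosen disjoint and equivariant, and $\pi$ permutes them freely, so they embed in $\Sigma$. The diagrams $T(a,b)$ and $T'(a,b)$ are connected and alternating. They have neither closed components nor self-crossing strands, so they satisfy the hypothesis of Fact \ref{F:tangle}.

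We claim that their tangles are isotopic. Compactify $\Hy\times I$ to a 3-ball by adding the circle at infinity as an equator. Outside the disk of the site, $a$ and $b$ project to four disjoint embedded rays. Thus the closure of $a\cup b$ in this ball is the tangle of $T(a,b)$, or of $T'(a,b)$, with its ends at the four ideal endpoints. Choose an ambient isotopy between the links of $D$ and $D'$ that fixes $\Sigma\times\partial I$. Its lift moves points a bounded distance, so it extends to an isotopy of the ball that fixes the boundary. This proves the claim.

By Fact \ref{F:tangle}, flypes in the disks of the sites make $T(a,b)$ and $T'(a,b)$ equal for every pair $a,b$. There is then an equivariant isomorphism $\wt D\to\wt{D'}$ that preserves crossing information and cyclic orders at the crossings. It carries face boundaries to closed curves, so $D'$ is cellular too, and the isomorphism extends to an equivariant homeomorphism of $\Hy$. The induced homeomorphism of $\Sigma$ acts trivially on $\pi$. It is therefore isotopic to the identity, and it takes $D$ to $D'$.
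\end{proof}

\section{Virtual links}\label{S:Virtual}

\subsection{Correspondences}

We regard virtual diagrams as equal when they differ by non-classical Reidemeister moves, and we count only classical crossings. A diagram with $n$ crossings and no crossingless components is then described by its Gauss data \cite{gpv}. Number the crossings $1,\dots,n$. Each has an upper and a lower {\it passage}. A {\bf labeled diagram} consists of a sign for each crossing, together with a permutation of the $2n$ passages, which sends each passage to the next one along the link. The diagram represents a knot when this permutation is a single cycle. An isomorphism of labeled diagrams is a renumbering of the crossings.

The signs determine the cyclic order of the edges at each crossing. Hence connected diagrams correspond bijectively to cellular diagrams on closed oriented surfaces, up to orientation-preserving homeomorphism \cite{kaka,cks,vflyping}. We use this correspondence to speak of the faces and the genus of a virtual diagram, and of whether it is orderly. Flypes and R3 moves on the surface correspond to the same classical moves on a suitable virtual diagram \cite[\textsection4]{vflyping}. A virtual link is {\bf nonsplit} if all of its diagrams are connected.

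\begin{fact}[Kuperberg \cite{kup}]\label{F:kup}
Each virtual link has a representative in a thickened (possibly disconnected) surface that admits no destabilization. This representative is unique up to isotopy and orientation-preserving homeomorphism of the surface.
\end{fact}

\begin{fact}[Boden--Rushworth \cite{br}]\label{F:br}
A diagram of a virtual link that has the minimal number of crossings also has minimal genus.
\end{fact}

\subsection{Tait's conjectures for virtual links}

\begin{theorem}\label{T:virtual}
If a virtual link $K$ has an orderly diagram with $n$ crossings, then $K$ is nonsplit and has crossing number $n$. All $n$-crossing diagrams of $K$ have the same writhe, and they are related by flypes, third Reidemeister moves, and non-classical Reidemeister moves.
\end{theorem}

\begin{proof}
Let $D\subset\Sigma$ be the orderly diagram. By Proposition \ref{P:nonstab}, it gives the representative of Fact \ref{F:kup}. As $\Sigma$ is connected, $K$ is nonsplit.

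Let $D'\subset\Sigma'$ be a diagram of $K$ with the fewest crossings. By Fact \ref{F:br}, $\Sigma'$ has the same genus as $\Sigma$. A destabilization would lower the genus or split $K$, so there is none. By Fact \ref{F:kup}, we may identify $\Sigma'$ with $\Sigma$ so that the two links are isotopic. Now apply Proposition \ref{P:tait12} and Theorem \ref{T:thick}.
\end{proof}

\subsection{Sparse diagrams}

\begin{definition}
A connected diagram with at least one crossing is {\bf sparse} if:
\begin{enumerate}[label=(S\arabic*)]
\item no face is a monogon;
\item no bigon face admits an R2 move;
\item in the underlying 4-valent graph, every connected subgraph with at most $12$ edges contains at most one cycle.
\end{enumerate}
\end{definition}

Let $D\subset\Sigma$ be sparse; for now we assume nothing about the genus. Write $s(f)$ for the number of sides of a face $f$, and call $f$ {\it small} if $s(f)\le4$.

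\begin{lemma}\label{L:curv}
In any covering space of $\Sigma$:
\begin{enumerate}[label=(\Alph*)]
\item distinct small faces are at distance at least $4$ in the graph, and a face that shares an edge with a small face has at least $9$ sides;
\item if $R$ is a compact connected subsurface made up of at least two faces, then $\sum_{f\subset R}(4-s(f))<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The boundary of a face of $D$ is a closed walk that never backtracks and uses each corner at most once. If it has at most $8$ edges, then by (S3) it runs once around an embedded cycle. Distinct faces give distinct cycles, since they share no corner.

Suppose that two small faces in the cover are joined by a path of at most $3$ edges. The image in $\Sigma$ of the path and of the two boundaries is a connected subgraph with at most $11$ edges, so it has only one cycle. Both faces therefore project to the same face $f$. The union of $f$ and this subgraph is contractible, so the two faces coincide. Likewise, a face with at most $8$ sides that shares an edge with a small face must project to the same face of $D$. It is then a second small face at distance $0$, which we have just excluded. This proves (A).

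For (B), give each face the charge $4-s(f)$. A small face has charge at most $2$, by (S1). Let it pass its charge across an edge to another face in $R$. By (A), a face $f$ that receives charge has $s(f)\ge9$ and receives from at most $s(f)/4$ small faces. Its new charge is at most $4-s(f)/2<0$. Now the small faces have charge zero, all other faces have negative charge, and there is at least one of the latter.
\end{proof}

\begin{prop}\label{P:sparse}
A sparse diagram has genus at least two and is orderly. Any two of its lines cross at most twice. Every triple bounds a face, and distinct triples have no crossing in common.
\end{prop}

\begin{proof}
Give every corner of every face a right angle. For a compact subsurface $R$ made up of faces, the Gauss--Bonnet formula reads
\begin{equation}\label{E:GB}
\sum_{f\subset R}(4-s(f))=4\chi(R)-\#\{\text{convex corners of }R\}+\#\{\text{reflex corners of }R\}.
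\end{equation}
Taking $R=\Sigma$, Lemma \ref{L:curv} gives $\chi(\Sigma)<0$. (If $D$ has only one face, it has more than four sides, by (S3).) Taking $R$ to be a disk in $\Hy$, we get:
\begin{center}
$(*)$\quad {\it an embedded cycle in $\wt D$ with at most three corners bounds a face.}
\end{center}

A line that closes up or crosses itself contains an embedded cycle with at most one corner. This is impossible, by $(*)$ and (S1). So all components are essential and all lines are embedded.

Take two crossings of lines $a$ and $b$ that are consecutive, along $a$, among the crossings with $b$. The segments of $a$ and $b$ between them form an embedded cycle with two corners, which bounds a bigon face by $(*)$. By Lemma \ref{L:curv} (A), no two bigons share a vertex. So $a$ and $b$ cross at most twice. If they cross twice, the crossings are adjacent on both lines, and by (S2) they have the same sign.

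Suppose that distinct lines $a,b$ share an endpoint. Since $\pi$ is discrete and cocompact, some $g\ne1$ preserves both. As they cross finitely often, they are disjoint, and they bound a $g$-invariant strip. Its quotient by $g^2$ is an annulus with no corners and at least two faces. This contradicts \eqref{E:GB} and Lemma \ref{L:curv} (B). Thus $D$ is coherent and satisfies (O1).

Finally, let $a,b,c$ meet pairwise. Choose one crossing from each pair so that the three segments joining them have least total length. The segments form an embedded cycle, because a further intersection of two of them would give a shorter choice. By $(*)$, they bound a triangular face. This face shares no vertex with a bigon, so each pair of lines crosses once. It shares no vertex with another triangular face, so distinct triples have no common crossing. In particular, no four lines meet pairwise.
\end{proof}

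Call a triangular face {\bf movable} if it admits an R3 move. Let $D$ be a sparse labeled diagram. For a set $S$ of its movable faces, let $D_S$ be the result of performing R3 at each face in $S$. These faces are disjoint, so the moves are independent. Let $D^\flat$ be the diagram obtained by deleting from the Gauss data of $D$ all crossings of movable faces.

\begin{lemma}\label{L:duplicates}
Let $D$ be sparse, with $T$ movable faces. Every minimal diagram of its virtual link is isomorphic to some $D_S$. If $D^\flat$ has no nontrivial automorphism, then the $2^T$ diagrams $D_S$ are pairwise non-isomorphic and have no nontrivial automorphisms.
\end{lemma}

\begin{proof}
Follow the proofs of Theorems \ref{T:thick} and \ref{T:virtual}. Each site of $D$ is a single crossing or a clasp, so flypes change nothing. A minimal diagram is therefore determined by its set of reversed triples. By Lemma \ref{L:cyclic} and Proposition \ref{P:sparse}, these come from movable faces of $D$. This proves the first claim.

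Every movable face of $D_S$ comes from a non-cyclic triple. So it has the same crossings as a movable face of $D$, and conversely. Hence an isomorphism $\phi:D_S\to D_{S'}$ restricts to an automorphism of $D^\flat$, which must be trivial. By (S3), every side of a movable face lies in an edge of $D^\flat$, and no such edge contains two sides. So $\phi$ preserves each side, and hence fixes each crossing of each movable face. Thus $\phi$ is the identity and $S=S'$.
\end{proof}

\subsection{Counting virtual links}

We treat links and knots together. Let $D$ be chosen uniformly from all labeled diagrams with $n$ crossings, or from those that represent knots. The number of choices is
\[
N_n=2^n(2n)!\qquad\text{or}\qquad N_n=2^n(2n-1)!.
\]
An edge of $D$ is a prescription of the successor of one passage. For fixed $e$, the probability that $D$ contains $e$ prescribed edges is at most $(1+o(1))(2n)^{-e}$. It is asymptotic to $(2n)^{-e}$ if the prescriptions are compatible and do not close up a link component.

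Let $X_1$, $X_2$, and $X_3$ count the faces of $D$ that admit an R1, R2, and R3 move, respectively.

\begin{lemma}\label{L:random}
As $n\to\infty$:
\begin{enumerate}[label=(\Alph*)]
\item $D$ is connected and satisfies {\rm(S3)} with probability $1-o(1)$;
\item $X_1,X_2,X_3$ converge jointly to independent Poisson variables with means $1$, $\frac14$, $\frac14$;
\item $D$ is connected and has a nontrivial automorphism with probability at most $2n^2(2/n)^{n/2}$;
\item $D$ is sparse while $D^\flat$ has a nontrivial automorphism with probability $o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(A) A knot diagram is connected. A link diagram is disconnected with probability at most
\[
\sum_{1\le j\le n/2}\binom nj\Big/\binom{2n}{2j}\le\sum_{1\le j\le n/2}\binom nj^{-1}=O(1/n).
\]
The expected number of copies of a fixed graph with $v$ vertices and $e$ edges is $O(n^{v-e})$. A connected graph with two cycles has $e>v$. So (S3) fails with probability $O(1/n)$.

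(B) Consider an embedded cycle of length $j$ that turns at each of its crossings. Changing the sign of a crossing reverses the cyclic order there. So the cycle bounds a face for exactly $2$ of the $2^j$ choices of signs.

A monogon is an edge from one passage of a crossing to the other, and there are $2n$ possible such edges. An R2 bigon consists of an unordered pair of crossings, an edge joining their upper passages, and an edge joining their lower passages. Each edge has two possible directions. A movable triangle has a top, a middle, and a bottom side. It consists of an ordered triple of crossings and a direction for each of the three sides. The three expectations are therefore asymptotic to
\[
2n\cdot\frac1{2n}=1,\qquad
\frac{n^2}2\cdot\frac{2^2}{(2n)^2}\cdot\frac24=\frac14,\qquad
n^3\cdot\frac{2^3}{(2n)^3}\cdot\frac28=\frac14 .
\]
In a joint factorial moment, the tuples of faces with disjoint sets of crossings contribute, in the limit, the corresponding product of these means. Any other tuple of distinct faces forms a graph with more edges than vertices, so these tuples contribute $O(1/n)$. The claim follows by the method of moments \cite[Chapter 1]{bollobas}.

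(C) An automorphism of a connected diagram that fixes one crossing fixes them all. So if there is a nontrivial automorphism, there is one of prime order $p$ that acts freely on the crossings. Put $m=n/p$. There are $n!/(p^mm!)$ such permutations of the crossings. Each commutes with exactly $p^{2m}(2m)!$ permutations of the passages. Summing over $p$, the number of diagrams in question is at most
\[
\sum_p 2^n\,n!\,p^m\frac{(2m)!}{m!}\le\sum_p2^n\,n!\,(2n)^m\le n\,2^n\,n!\,(2n)^{n/2}.
\]
Now use $N_n\ge2^n\,n!\,n^n/(2n)$.

(D) Fix $t$. A sparse diagram with $X_3=t$ is recovered from $D^\flat$ by choosing $3t$ labels, $3t$ edges of $D^\flat$, and one of boundedly many patterns. This gives $O(n^{6t})$ choices. By (A) and (C), only $o(N_{n-3t})$ labeled diagrams with $n-3t$ crossings have a nontrivial automorphism. Since $n^{6t}N_{n-3t}=O(N_n)$, the event in question, together with $X_3=t$, has probability $o(1)$. By (B), the probability that $X_3>t$ is small, uniformly in $n$, when $t$ is large.
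\end{proof}

\begin{theorem}\label{T:count}
Let $l_n$ and $k_n$ be the numbers of nonsplit virtual links and of virtual knots with crossing number $n$. Then
\[
l_n\sim e^{-11/8}\,\frac{2^n(2n)!}{n!}\qquad\text{and}\qquad k_n\sim e^{-11/8}\,\frac{2^n(2n-1)!}{n!}.
\]
\end{theorem}

\begin{proof}
If a labeled diagram $D$ is a minimal diagram of a nonsplit link, let $w(D)$ be the reciprocal of the number of labeled minimal diagrams of that link. Otherwise let $w(D)=0$. The number we seek is $\sum_Dw(D)$.

If $X_1>0$ or $X_2>0$, then $w(D)=0$. Call $D$ {\it good} if it is sparse and $D^\flat$ has no nontrivial automorphism. For good $D$, Theorem \ref{T:virtual} and Lemma \ref{L:duplicates} give
\[
w(D)=\frac{2^{-X_3}}{n!}.
\]
By Lemma \ref{L:random}, only $o(N_n)$ diagrams with $X_1=X_2=0$ fail to be good. Such a diagram has $w(D)\le1/n!$, unless it is connected and has a nontrivial automorphism. In that case it has at most $n$ automorphisms, so $w(D)\le n/n!$, and Lemma \ref{L:random} (C) applies. Altogether, the diagrams that are not good contribute $o(N_n/n!)$. Hence, by Lemma \ref{L:random} (B),
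\[
\frac{n!}{N_n}\sum_Dw(D)=\mathbb E\left[\mathbf 1_{X_1=X_2=0}\,2^{-X_3}\right]+o(1)\longrightarrow e^{-1}\cdot e^{-1/4}\cdot e^{-1/8}.\qedhere
\]
\end{proof}

\begin{cor}\label{C:almost}
Choose a nonsplit virtual link, or a virtual knot, uniformly among those with crossing number $n$. With probability tending to $1$, it has an orderly diagram and exactly $2^T$ minimal diagrams for some integer $T\ge0$. The distribution of $T$ tends to the Poisson distribution with mean $1/8$.
\end{cor}

\begin{proof}
A link with no good minimal diagram contributes $1$ to the part of $\sum w(D)$ that we just showed to be negligible. For the other links, Lemma \ref{L:duplicates} applies with $T=X_3$. The proportion with $T=t$ tends to
\[
e^{11/8}\cdot e^{-5/4}\cdot\frac{e^{-1/4}\,4^{-t}}{t!}\cdot2^{-t}=\frac{e^{-1/8}\,8^{-t}}{t!}.\qedhere
\]
\end{proof}

\begin{cor}\label{C:alt}
Among nonsplit virtual links with crossing number $n$, the proportion that are alternating is $O(n^{3/2}4^{-n})$.
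\end{cor}

\begin{proof}
An alternating virtual link has a minimal diagram that is alternating \cite{bks23,br}. There are $2^n(n!)^2$ labeled alternating diagrams. The connected ones form at most $n\,2^nn!$ isomorphism classes. Compare this with Theorem \ref{T:count}.
\end{proof}

\subsection{Four mutually crossing lines}

The hypothesis that no four lines meet pairwise enters through Lemma \ref{L:face}. That lemma lets us pass from $D$ to $D'$ while reversing only the triples that have to be reversed. For general arrangements of pseudolines, no such sequence of moves need exist \cite{bfrr}, so our proof does not extend. We expect that the conclusion does.

\begin{conjecture}
Let $D$ be a coherent, cellular diagram in which any two lines cross at most once. Then all minimal diagrams of its link are related by third Reidemeister moves.
\end{conjecture}

\end{document}
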